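\documentclass[leqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\cL{\mathcal{L}}
\newcommand\sph{S^{2n-1}}
\newcommand\hll{\mathcal{H}^{\ell,\ell'}}
\newcommand\pll{\pi_{\ell,\ell'}}
\newcommand\dll{d_{\ell,\ell'}}
\newcommand\eig{\lambda_{\ell,\ell'}}
\newcommand\sdr{S^{\delta}_{R}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[Riesz means and the maximum principle]{Riesz means for the
sublaplacian on complex spheres via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of Casarino and Peloso:
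the Riesz means of index $\delta>(2n-1)|\frac1p-\frac12|$ for the
sublaplacian on $S^{2n-1}$ converge in $L^p$, $1\le p<\infty$.

Cauchy's formula reduces the theorem to one a priori inequality in the
supremum norm, which we prove by the maximum principle and an integration
by parts. The proof uses no decomposition of the multiplier, no wave
equation, no Gaussian bounds and no sub-Riemannian geometry.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

The purpose of this paper is to give an elementary proof of the
$L^p$-summability of Riesz means for the sublaplacian on the unit sphere
$\sph$ of $\CC^n$, $n\ge2$.

The operator in question is
\begin{equation}\label{sublap}
\cL:=-\sum_{j<k}\bigl(M_{jk}\overline M_{jk}+\overline M_{jk}M_{jk}\bigr),
\qquad M_{jk}:=\bar z_j\partial_{z_k}-\bar z_k\partial_{z_j}.
\end{equation}
It acts on the space $\hll$ of spherical harmonics of bidegree
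$(\ell,\ell')$ as multiplication by
\begin{equation}\label{eigenvalues}
\eig=2\ell\ell'+(n-1)(\ell+\ell'),
\end{equation}
see \cite{Geller}. If $\pll$ is the orthogonal projection onto $\hll$, the
Riesz means of $f\in L^1(\sph)$ are the finite sums
$$
\sdr f:=\sum_{\ell,\ell'\ge0}\Bigl(1-\frac{\eig}{R}\Bigr)_+^\delta\pll f,
\qquad R>0 .
$$

The methods of Alexopoulos and Lohou\'e \cite{AL} give their convergence in
$L^p$ for $\delta>2n|\frac1p-\frac12|$. Casarino and Peloso \cite{CP}
replaced $2n$ by $2n-1$, matching the index obtained on the Heisenberg
group by Mauceri \cite{Mauceri} and M\"uller \cite{Mueller}. Their theorem
is the one that we prove here.

\begin{theorem}\label{main}
Let $n\ge2$, $1\le p<\infty$ and
$$
\delta>\delta(p):=(2n-1)\Bigl|\frac1p-\frac12\Bigr| .
$$
Then $\|\sdr f-f\|_p\to0$ as $R\to\infty$, for every $f\in L^p(\sph)$.
\end{theorem}

The proof in \cite{CP} follows the scheme of Sogge \cite{Sogge}. The
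multiplier is cut into dyadic pieces, and each piece is estimated inside
and outside a Kor\'anyi ball. The first estimate uses the projection bounds
of \cite{Casarino} and a count of eigenvalues. The second uses Gaussian
bounds for the heat kernel, finite propagation speed for the wave equation,
and a further decomposition into annuli.

One can also reach Theorem \ref{main} through general multiplier theorems.
The most economical earlier route that we know is to insert the count of
eigenvalues into the results of Chen, Ouhabaz, Sikora and Yan \cite{COSY},
and to interpolate. Another is the sharp multiplier theory of Cowling,
Klima and Sikora \cite{CKS}, based on \cite{CS}, which needs in addition a
weighted Plancherel estimate and leads to a better index (see Section
\ref{final}). Both routes rest on finite propagation speed, on volume
estimates for the associated balls, and on a decomposition of the
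multiplier by means of its Fourier transform.

None of these three tools appears below. We write $\sdr$ as an integral of
the resolvent of $\cL$ over the circle $|\zeta|=R$, so that the problem is
to bound $\|u\|_\infty$ in terms of $\|(\cL-\zeta)u\|_\infty$. To do so we
multiply $u$ by a Szeg\H{o} kernel $w$ which peaks at a maximum point of
$|u|$. By the maximum principle, the heat flow needs a time of order $1/R$
to halve the value of $wu$ at that point. After such a time the value is
controlled by $\|(\cL-\zeta)(wu)\|_2$, through the Cauchy--Schwarz
inequality, and this norm is estimated by an integration by parts.

Several of these steps have a history. The use of resolvents in the study
of Riesz means is classical, see H\"ormander \cite{Hormander}. The contour
argument in the form used here appears in He and Sikora
\cite[Theorem 2.1]{HS}, who also derive resolvent bounds from restriction
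estimates and finite propagation speed \cite[Section 7]{HS}. Proving
resolvent bounds in the supremum norm by localizing integral estimates is
the idea of the Masuda--Stewart method \cite{Stewart}, and absorbing the
commutator with a slowly varying weight is the argument of Combes and
Thomas \cite{CT}. Lemma \ref{sum} is a variant of the count of eigenvalues
in \cite[Section 3]{CP}. What we believe to be new is the proof of
Proposition \ref{apriori}, where the maximum principle and an explicit
weight take the place of all off-diagonal kernel estimates.

Apart from the Riesz--Thorin theorem, we quote only classical facts on
spherical harmonics, namely \eqref{eigenvalues} and those listed in Section
\ref{prelim}. Throughout, $C$ stands for a positive constant depending only
on $n$, not necessarily the same at each occurrence.

\section{Preliminaries}\label{prelim}

The norms $\|\cdot\|_p$ and the inner product $(\cdot,\cdot)$ refer to the
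rotation-invariant probability measure on $\sph$. A \emph{polynomial} is
the restriction to $\sph$ of a polynomial in $z$ and $\bar z$. We put
$o:=(1,0,\dots,0)$.

\subsubsection*{Spherical harmonics}
For the following facts see \cite[Ch.~12]{Rudin} and \cite{Folland}. The
spaces $\hll$ are $U(n)$-invariant and mutually orthogonal. Their linear
span is the space of polynomials, which is dense in $C(\sph)$ and in
$L^p(\sph)$, $p<\infty$. The expansion $\sum\pll g$ of a smooth function
$g$ converges in $C^\infty(\sph)$. The dimension of $\hll$ is
\begin{equation}\label{dim}
\dll=\frac{\ell+\ell'+n-1}{n-1}\binom{\ell+n-2}{n-2}\binom{\ell'+n-2}{n-2},
\end{equation}
and $\sum_j|Y_j|^2\equiv\dll$ for any orthonormal basis $\{Y_j\}$ of
$\hll$. We also need the formula $\|z_1^j\|_2^2=\binom{j+n-1}{j}^{-1}$
\cite[Proposition 1.4.9]{Rudin}.

For a bounded function $m$, set $m(\cL):=\sum m(\eig)\pll$. Since
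$|\pll g(o)|\le\dll^{1/2}\|\pll g\|_2$, the Cauchy--Schwarz inequality
gives, for smooth $g$,
\begin{equation}\label{CS}
|m(\cL)g(o)|\le\Bigl(\sum_{\ell,\ell'\ge0}\dll\,|m(\eig)|^2\Bigr)^{1/2}
\|g\|_2 .
\end{equation}

\subsubsection*{The maximum principle}
Let $X_\alpha$ run over the real and imaginary parts of the vector fields
$\sqrt2\,M_{jk}$, $j<k$. Then $\cL=-\sum_\alpha X_\alpha^2$. We write
$$
|\nabla g|^2:=\sum_\alpha|X_\alpha g|^2
=\sum_{j<k}\bigl(|M_{jk}g|^2+|\overline M_{jk}g|^2\bigr).
$$
Each $X_\alpha$ is a linear vector field on $\RR^{2n}$ annihilating
$|z|^2$, so it generates rotations and is skew-symmetric on $L^2(\sph)$.
Hence $\|\nabla g\|_2^2=(\cL g,g)$ for smooth $g$. For such $g$ the
function $e^{-t\cL}g$ is smooth on $[0,\infty)\times\sph$, is annihilated
by $\partial_t+\cL$, and is real if $g$ is real. The next lemma is the
usual comparison principle for the heat equation.

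\begin{lemma}\label{comparison}
Let $\psi\le\phi$ be smooth real functions on $\sph$, and let $A$ be a
constant such that $\cL\psi<A$. Then $e^{-t\cL}\phi\ge\psi-At$ for all
$t\ge0$.
\end{lemma}

\begin{proof}
The function $U:=e^{-t\cL}\phi-\psi+At$ satisfies $(\partial_t+\cL)U>0$.
If its minimum over $[0,T]\times\sph$ were attained at a point with $t>0$,
we would have $\partial_tU\le0$ and $X_\alpha^2U\ge0$ there for all
$\alpha$, a contradiction. So the minimum is attained at $t=0$, where
$U\ge0$.
\end{proof}

\subsubsection*{The Szeg\H{o} kernel as a weight}
All localization will be done by the following function.

\begin{lemma}\label{weight}
Let $a>0$, $b:=a^2/n^2$ and $w(z):=\bigl(1+b(1-z_1)\bigr)^{-n}$. Then
$w(o)=1$, and on $\sph$
$$
|w|\le1,\qquad|\nabla w|\le a|w|,\qquad|\cL w|\le a^2|w|,\qquad
\|w\|_2\le C(1+a)^{-n}.
$$
\end{lemma}

\begin{proof}
Put $q:=1+b(1-z_1)$. The function $w$ is holomorphic and depends only on
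$z_1$, with derivative $w'=nbw/q$. Among the functions $M_{jk}w$ and
$\overline M_{jk}w$, only $M_{1k}w=-\bar z_kw'$ are nonzero. Therefore
$$
|\nabla w|^2=(1-|z_1|^2)|w'|^2,\qquad\cL w=(n-1)z_1w' .
$$
From $|q|\ge1+b(1-|z_1|)$ we get $|q|\ge1$ and
$|q|^2\ge2b(1-|z_1|)\ge b(1-|z_1|^2)$, and the three pointwise bounds
follow. Finally, $w=(1+b)^{-n}\sum_j\binom{j+n-1}{j}r^jz_1^j$ with
$r:=b/(1+b)$, so that
\[
\|w\|_2^2=(1+b)^{-2n}(1-r^2)^{-n}=(1+2b)^{-n}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section
$$
R\ge1,\qquad\zeta\in\CC,\qquad|\zeta|=R,\qquad h:=|R-\zeta|\in(0,2R].
$$
For $\lambda\ge0$ the triangle inequality gives, one after the other,
\begin{equation}\label{distance}
|\lambda-R|\le|\lambda-\zeta|\qquad\text{and}\qquad h\le2|\lambda-\zeta| .
\end{equation}
Thus the resolvent $G_\zeta:=(\cL-\zeta)^{-1}$ has norm at most $2/h$ on
$L^2(\sph)$. It maps polynomials to polynomials.

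The theorem will be deduced from the following inequality, whose proof we
give afterwards.

\begin{proposition}\label{apriori}
For every polynomial $u$,
\begin{equation}\label{sup}
\|u\|_\infty\le\frac Ch\Bigl(\frac Rh\Bigr)^{n-\frac12}
\|(\cL-\zeta)u\|_\infty .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We have $G_\zeta^*=G_{\bar\zeta}$, and the $L^1$-norm can be computed by
pairing with polynomials bounded by $1$. So \eqref{sup}, applied with
$\bar\zeta$, is the case $p=1$ of the estimate
\begin{equation}\label{resolvent}
\|G_\zeta\|_{(L^p,L^p)}\le\frac Ch\Bigl(\frac Rh\Bigr)^{\delta(p)},
\qquad1\le p\le\infty .
\end{equation}
The case $p=2$ was noted above, and the others follow by the Riesz--Thorin
theorem and duality.

Since $\delta>0$, the principal branch of $(1-\zeta/R)^\delta$ is
holomorphic in the disc of radius $R$ and continuous on its closure. By
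Cauchy's formula,
$$
\Bigl(1-\frac\lambda R\Bigr)_+^\delta=\frac1{2\pi i}\int_{|\zeta|=R}
\Bigl(1-\frac\zeta R\Bigr)^\delta\frac{d\zeta}{\zeta-\lambda}
$$
for $\lambda\ge0$, $\lambda\ne R$. By \eqref{distance} and dominated
convergence, this holds for $\lambda=R$ as well. Hence, for a polynomial
$f$,
$$
\sdr f=-\frac1{2\pi i}\int_{|\zeta|=R}\Bigl(1-\frac\zeta R\Bigr)^\delta
G_\zeta f\,d\zeta .
$$
If $\zeta=Re^{i\theta}$, then $h=R|1-e^{i\theta}|$, and \eqref{resolvent}
gives
\begin{equation}\label{uniform}
\|\sdr f\|_p\le C\|f\|_p\int_{-\pi}^{\pi}
|1-e^{i\theta}|^{\delta-\delta(p)-1}\,d\theta .
\end{equation}
The integral is finite and independent of $R$. Since polynomials are dense
in $L^p(\sph)$, and $\sdr f\to f$ uniformly when $f$ is a polynomial, the
theorem follows.
\end{proof}

For the proof of Proposition \ref{apriori} we need to estimate the sum in
\eqref{CS} for one particular multiplier.

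\begin{lemma}\label{sum}
We have
$$
B^2:=\sum_{\ell,\ell'\ge0}\frac{\dll\,e^{-\eig/(5R)}}{|\eig-\zeta|^2}
\le C\,\frac{R^{n-1}(h+\sqrt R)}{h^2}.
$$
\end{lemma}

\begin{proof}
By symmetry it is enough to sum over $\ell\ge\ell'$. Write $k:=\ell'+1$ and
$\lambda:=\eig$. By \eqref{eigenvalues} and \eqref{dim},
$$
k^2\le(\ell+1)k\le1+\lambda,\qquad
\dll\le C(\ell+1)^{n-1}k^{n-2}\le C\,\frac{(1+\lambda)^{n-1}}k .
$$
Since $h+k\le h+\sqrt{1+\lambda}$, and
$(1+\lambda)^se^{-\lambda/(5R)}\le CR^s$ for $0\le s\le n$, it follows that
$$
\dll\,e^{-\lambda/(5R)}\le C\,\frac{R^{n-1}(h+\sqrt R)}{k(h+k)} .
$$
For fixed $\ell'$, the numbers $\eig$ form an arithmetic progression with
step $2\ell'+n-1\ge k$. By \eqref{distance} we have
$5|\lambda-\zeta|^2\ge h^2+(\lambda-R)^2$, whence
$$
\sum_{\ell\ge\ell'}\frac1{|\eig-\zeta|^2}
\le\sum_{j\ge0}\frac{10}{h^2+j^2k^2}
\le C\Bigl(\frac1{h^2}+\frac1{hk}\Bigr)=C\,\frac{h+k}{kh^2}.
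$$
Multiply the last two estimates and use $\sum_kk^{-2}<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Let $u\ne0$. Since $\cL$ commutes with $U(n)$, we may rotate $u$ and
multiply it by a constant so that $u(o)=\|u\|_\infty=1$. Put
$f:=(\cL-\zeta)u$. We may assume that $\|f\|_\infty\le R$, since otherwise
\eqref{sup} follows from $h\le2R$. Let $w$ be the weight of Lemma
\ref{weight} with
$$
a:=\frac h{16\sqrt R}\le\frac{\sqrt R}8,
$$
and set $v:=wu$ and $g:=(\cL-\zeta)v$. We estimate $\|g\|_2$ from below and
from above.

\smallskip
\emph{The lower bound.} Let $\psi:=2\Re(u+w)-3$. Expanding
$|u+\overline w-2|^2\ge0$ and using $|u|,|w|\le1$, we find that
$\psi\le\Re v$. Moreover $\psi(o)=1$ and
$$
\cL\psi=2\Re(\zeta u+f+\cL w)\le4R+2a^2<5R .
$$
We apply Lemma \ref{comparison} with $t:=1/(10R)$, and then \eqref{CS} with
$m(\lambda):=e^{-t\lambda}/(\lambda-\zeta)$. This gives
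\begin{equation}\label{lower}
\tfrac12\le\Re\,(e^{-t\cL}v)(o)\le|m(\cL)g(o)|\le B\,\|g\|_2 .
\end{equation}

\smallskip
\emph{The upper bound.} Since $v=G_\zeta g$ and $h\le2R$,
$$
\|v\|_2\le\frac2h\|g\|_2,\qquad
\|\nabla v\|_2^2=(g+\zeta v,v)\le\|g\|_2\|v\|_2+R\|v\|_2^2
\le\frac{8R}{h^2}\|g\|_2^2 .
$$
By the Leibniz rule and Lemma \ref{weight} we have
$|w||\nabla u|\le|\nabla v|+a|v|$, and
$$
|g-wf|=\Bigl|u\,\cL w-2\sum_\alpha X_\alpha w\,X_\alpha u\Bigr|
\le3a^2|v|+2a|\nabla v| .
$$
Therefore, by the choice of $a$,
$$
\|g-wf\|_2\le\frac{6a^2+6a\sqrt R}h\,\|g\|_2
\le\Bigl(\frac3{64}+\frac38\Bigr)\|g\|_2\le\frac12\|g\|_2 .
$$
It follows that
\begin{equation}\label{upper}
\|g\|_2\le2\|wf\|_2\le2\|w\|_2\|f\|_\infty
\le C\Bigl(\frac{\sqrt R}{h+\sqrt R}\Bigr)^n\|f\|_\infty .
\end{equation}

Together, \eqref{lower}, \eqref{upper} and Lemma \ref{sum} give
$$
\|u\|_\infty=1\le\frac Ch\Bigl(\frac R{h+\sqrt R}\Bigr)^{n-\frac12}
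\|f\|_\infty ,
$$
which implies \eqref{sup}.
\end{proof}

The proof of Theorem \ref{main} is now complete. Since \eqref{uniform}
holds also for $p=\infty$, the same density argument covers continuous
functions.

\begin{corollary}
If $\delta>n-\frac12$ and $f\in C(\sph)$, then $\sdr f\to f$ uniformly as
$R\to\infty$.
\end{corollary}

\section{Final remarks}\label{final}

\subsubsection*{The origin of the index}
The exponent $n-\frac12$ in \eqref{sup} has two sources. The norm of the
weight contributes $n$, which is half the homogeneous dimension $Q=2n$ of
the sphere. Lemma \ref{sum} saves $\frac12$: the bound for $B^2$ is smaller,
by a factor $(h+\sqrt R)/R$, than the bound $CR^n/h^2$ that one gets from
$|\lambda-\zeta|\ge h/2$ alone. So in this proof the number $2n-1$ arises
as $Q-1$, and not as the topological dimension.

\subsubsection*{Smaller indices}
The index $\delta(p)$ is not optimal for $p\neq2$. The multiplier theorem
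of \cite{CKS} requires smoothness of order greater than $n-\frac12$ in the
$L^2$-Sobolev scale, and the version of the underlying abstract theorem for
compactly supported multipliers leads to the condition
$\delta>(2n-2)|\frac1p-\frac12|$. See \cite[Theorem 1.2 and Section 2]{CCMS},
where this is stated for the Kohn Laplacian on forms. On the Heisenberg
group, essentially sharp results in a range of $p$ have recently been
obtained by M\"uller, Niedorf, Seeger and Stovall \cite{MNSS}. The argument
given here does not recover these finer results.

\end{document}
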